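\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\scD}{\mathscr D}
\newcommand{\caE}{\mathcal E}
\newcommand{\caF}{\mathcal F}
\newcommand{\caG}{\mathcal G}
\newcommand{\caO}{\mathcal O}
\newcommand{\caU}{\mathcal U}
\newcommand{\caV}{\mathcal V}
\newcommand{\frP}{\mathfrak P}
\newcommand{\Gr}{\mathbf G}
\newcommand{\CH}{\operatorname{ch}}
\newcommand{\IIm}{\operatorname{Im}}
\newcommand{\KER}{\operatorname{Ker}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Cub}{\operatorname{Cub}}
\newcommand{\WH}[1]{\widehat{#1}}
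\newcommand{\OV}[1]{\overline{#1}}
\newcommand{\ACH}{\widehat{\operatorname{ch}}}

\title{Higher arithmetic Chern character via cubical cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Takeda's theorem that the arithmetic Chern
character of Gillet and Soul\'e extends to higher arithmetic $K$-groups,
with values in the higher arithmetic Chow groups of Burgos and Feliu,
compatibly with regulators, pull-backs and products with $\WH K_0$.
The extension is characterized by its values on pull-backs of hermitian
bundles along algebraic cubical cycles, and all the compatibilities
follow from this characterization.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety over an arithmetic field.
The characteristic classes of Gillet and Soul\'e \cite{GS} give a ring
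homomorphism
$$
\ACH_0:\WH K_0(X)\to \underset{p}{\oplus}\,\WH{CH}^p(X),
$$
where Chow groups have rational coefficients.
Takeda \cite{T1} defined higher analogues $\WH K_r(X)$ of its source,
and Burgos and Feliu \cite{BF} defined higher analogues
$\WH{CH}^p(X,r)$ of its target.
In \cite{T2} Takeda extended $\ACH_0$ to these groups.
Our purpose is to give a simpler proof of his result
\cite[Thm.7.3, 7.4, 8.3, 11.2]{T2}, which reads as follows.

\begin{thm}\label{main}
For $r\geq 1$ there are linear maps
$$
\ACH_r:\WH K_r(X)_\Q\to \underset{p}{\oplus}\,\WH{CH}^p(X,r),\qquad
\CH_r:K_r(X)_\Q\to \underset{p}{\oplus}\,CH^p(X,r)
$$
with the following properties.
\begin{enumerate}
\item Together with $\ACH_0$, $\CH_0$ and the identity of Deligne
cohomology, they map the long exact sequence of arithmetic $K$-groups to
that of arithmetic Chow groups. In particular, $\CH_r$ followed by the
regulator of higher Chow groups is Beilinson's regulator.
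\item On hermitian bundles on the iterated double of $X\times\square^r$,
the map $\ACH_r$ is given by Takeda's formula {\rm (Cor.\ref{double})}.
\item $\ACH_r$ commutes with pull-back by morphisms of smooth projective
varieties.
\item $\ACH_r(e\cdot x)=\ACH_0(e)\cdot\ACH_r(x)$ for $e\in\WH K_0(X)$
and $x\in\WH K_r(X)_\Q$.
\end{enumerate}
\end{thm}

Following Levine \cite{Le}, Takeda represents a class of $K_r(X)$ by a
virtual bundle on a singular scheme, the iterated double.
He maps this scheme to a smooth projective variety and pulls back the
class of Gillet and Soul\'e.
Much of his paper is needed to connect $\WH K_r(X)$ with the iterated
double through relative arithmetic $K$-groups, and to carry pull-backs
and tensor products along this connection. This requires
$\mathscr C$-complexes, alternating cubes, and explicit homotopies of
first and second order.

We keep Takeda's idea of pulling back from a projective variety, and
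dispense with the intermediate groups.
Let $\gamma$ be a linear combination of morphisms
$X\times\square^r\to G$ with zero boundary, where $G$ is smooth and
projective. It defines maps $\gamma^*$ from degree $0$ on $G$ to degree
$r$ on $X$, in both theories, and we require
\begin{equation}\label{rule}
\ACH_r(\gamma^*\xi)=\gamma^*\ACH_0(\xi).
\end{equation}
We show that $K_r(X)_\Q$ is generated by such pull-backs of tautological
bundles on Grassmannians, and that the only relations come from
boundaries and direct sums. Since $\ACH_0$ is additive, \eqref{rule}
defines a map. This map is natural and multiplicative because $\ACH_0$ is.
In place of Levine's theorem on iterated doubles we use the group
completion theorem and the theorem of Milnor and Moore.
From \cite{T2} we take only definitions.

The description of $K$-theory as a group completion of the algebraic
singular complex of Grassmannians is due to Grayson and Walker \cite{GW}.
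We prove the variant that we need by standard $\A^1$-homotopies;
compare \cite{MV} and \cite{HJNTY}.
That operations on $K_0$ govern those on higher $K$-groups is the theme
of \cite{Ri}, and our use of a homotopy formula is modelled on the
uniqueness theorem for differential cohomology in \cite{BS}.
Holmstrom and Scholbach \cite{HS,Sc} obtain a Chern character between
Arakelov theories defined by motivic spectra, and compare their
$K$-theory with Takeda's. Here we work directly with the complexes of
\cite{BW} and \cite{BF}.

The paper is arranged as follows.
After some homological algebra in \S2, we review the two theories in \S3.
The presentation of $K_r(X)_\Q$ is proved in \S4.
In \S5 we construct $\ACH_r$ and prove (1) and (2).
Assertions (3) and (4) are proved in \S6 and \S7.

\vskip 1pc
\noindent
{\bf Notations and conventions.} \
We fix an arithmetic field $F$ with its nonempty finite set $\Sigma$ of
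complex embeddings. A {\it variety} is a smooth quasi-projective
$F$-scheme, possibly disconnected, and the letters $X,X',G,G'$ denote
projective varieties. We put $Y(\C)=\coprod_{\sigma\in\Sigma}Y_\sigma(\C)$.
Metrics and forms on $Y(\C)$ satisfy the usual invariance under complex
conjugation. We work in a fixed universe.

Complexes are chain complexes of $\Q$-vector spaces, and $\tau$ is the
canonical truncation to degrees $\geq0$.
Algebraic cycles and homology of spaces have rational coefficients.
The simple complex of $\rho:A\to D$ has $s(\rho)_n=A_n\oplus D_{n+1}$ and
$\partial(z,\eta)=(\partial z,\rho z-\partial\eta)$.
We write $\Delta^n$ for the algebraic simplex and
$\square=\P^1-\{1\}\simeq\A^1$. The faces of $\square^n$ are obtained by
setting some coordinates equal to $0$ or $\infty$.

\section{Preliminaries on complexes}

\subsection{Modified homology groups}\label{modified}
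Let $\rho:A\to D$ be a map of non-negatively graded complexes.
In the spirit of \cite{T1} and \cite{BG}, put
$$
\WH H_r(A)=
\frac{\{(z,\eta)\in A_r\oplus (D_{r+1}/\IIm\partial);\ \partial z=0\}}
{\{(\partial b,-\rho b);\ b\in A_{r+1}\}},
$$
and
$$
a(\eta)=[0,\eta],\qquad \zeta[z,\eta]=[z]\in H_r(A),\qquad
\omega[z,\eta]=\rho z+\partial\eta\in D_r.
$$
Then $[\partial b,0]=a(\rho b)$, so $a\omega=0$, and the sequence
\begin{equation}\label{short}
H_{r+1}(A)\overset{\rho}{\to}D_{r+1}/\IIm\partial\overset{a}{\to}
\WH H_r(A)\overset{\zeta}{\to}H_r(A)\to0
\end{equation}
is exact. The map $(z,\eta)\mapsto[z,-\eta]$ identifies $H_r(s(\rho))$
with $\KER\omega$. We obtain a long exact sequence
\begin{equation}\label{long}
\cdots\to H_{r+1}(D)\overset{a}{\to}H_r(s(\rho))\overset{\zeta}{\to}
H_r(A)\overset{\rho}{\to}H_r(D)\to\cdots,
\end{equation}
which we terminate with the case $r=0$ of \eqref{short}.

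A compatible pair of quasi-isomorphisms $A\to A'$, $D\to D'$ induces an
isomorphism on $\KER\omega$. If $D\to D'$ is moreover bijective on
$r$-cycles, then it is bijective on $D_{r+1}/\IIm\partial$, and by
\eqref{short} the pair induces an isomorphism on $\WH H_r$.

\subsection{Cubical and simplicial complexes of a presheaf}
Let $(A,d)$ be a presheaf of non-negatively graded complexes on varieties,
or on varieties over $X$. Let $A_\square(Y)$ be the total complex of the
groups $A_i(Y\times\square^n)$ modulo degenerate elements, with
$$
\partial=d+(-1)^i\delta,\qquad
\delta x=\sum_{j=1}^n(-1)^j(x|_{z_j=0}-x|_{z_j=\infty}).
$$
The degenerate elements form a functorial direct summand, complementary
to the normalized subcomplex. Let $A_\Delta(Y)$ be the total complex of
$A(Y\times\Delta^\bullet)$. The following lemma is standard; compare
\cite[\S4]{Le}.

\begin{lem}\label{cubsimp}
If the homology of $A$ is $\A^1$-invariant, then $A\to A_\square$ and
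$A\to A_\Delta$ are quasi-isomorphisms. For every $A$ there is an
isomorphism $H_*(A_\square)\simeq H_*(A_\Delta)$, natural in $A$.
\end{lem}

{\it Proof}:
For the first assertion, filter by $n$. The $E^2$-term vanishes for $n>0$
and is $H_*(A)$ for $n=0$.
For any $A$, the restrictions to the two end points of $\square$ induce
chain homotopic maps $A_\square(Y\times\square)\to A_\square(Y)$:
regard $\square$ as one more cubical coordinate.
The same holds for $A_\Delta$, by the triangulation of
$\A^1\times\Delta^n$. Applying this to the multiplication
$\A^1\times\A^1\to\A^1$, we see that $A_\square$ and $A_\Delta$ have
$\A^1$-invariant homology. Hence the maps
$A_\square\to(A_\square)_\Delta\simeq(A_\Delta)_\square\leftarrow A_\Delta$
are quasi-isomorphisms.
\qed

\section{Higher arithmetic $K$-groups and Chow groups}

\subsection{Complexes of exact cubes}\label{cubes}
We use a model of vector bundles in which pull-back is strictly
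functorial. A bundle on a reduced $F$-scheme $Y$ of finite type is a family
of complex vector spaces $(E_y)_{y\in Y(\C)}$, together with a locally free
$\caO_Y$-submodule $E$ of finite rank of the sheaf
$U\mapsto\prod_{y\in U(\C)}E_y$, such that each evaluation $y^*E\to E_y$ is
bijective. Since $Y$ is reduced, every locally free sheaf of finite rank is
isomorphic to such an $E$.
The pull-back $f^*E$ has fibres $E_{f(y)}$ and is generated by the
sections $s\circ f$. Then $(gf)^*=f^*g^*$, and constructions performed
fibre by fibre, such as tensor products, commute strictly with pull-back.
All zero spaces are identified. We denote this exact category by $\frP(Y)$.

A {\it hermitian bundle} on a variety is a bundle with a metric that is
smooth at infinity. Such metrics exist and are stable under pull-back
\cite[\S2]{BW}. Morphisms are not required to respect them.
An {\it exact $n$-cube} is a functor on the ordered set $\{-1,0,1\}^n$
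whose edges are short exact sequences.
Let $C_n(Y)$ be the vector space on the exact $n$-cubes of hermitian
bundles on $Y$, modulo zero cubes and degenerate cubes \cite[\S3]{BW}.
With the alternating sum of faces, $C$ is a presheaf of complexes.
The boundary of $E'\to E\to E''$ is $E'-E+E''$.

The complex $C$ is defined for any small exact category $\frP$.
Let $S_\bullet\frP$ be Waldhausen's construction, $s_\bullet\frP$ its
simplicial set of objects, and $iS_\bullet\frP$ its simplicial groupoid of
isomorphisms. The map $|s_\bullet\frP|\to|iS_\bullet\frP|$ is a homotopy
equivalence \cite[\S1.4]{Wa}, and $K_r(\frP)=\pi_{r+1}|s_\bullet\frP|$.

\begin{thm}[{\cite{Mc}, see also \cite[\S4]{BW}}]\label{mccarthy}
There is a chain map $\Cub:\Q[s_k\frP]\to C_{k-1}(\frP)$, natural in
$\frP$, which for $k=1$ sends an object to itself. Its composite with the
Hurewicz map is an isomorphism $K_r(\frP)_\Q\simeq H_r(C(\frP))$.
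\end{thm}

In particular, forgetting the metrics does not change the homology of $C$.
The $K$-theory of varieties is $\A^1$-invariant \cite{Qu}, so
Lem.\ref{cubsimp} gives $H_r(C_\square(X))=K_r(X)_\Q$.

\subsection{Higher arithmetic $K$-groups}
Let $\scD_n(Y,p)=\scD_{\log}^{2p-n}(Y,p)$ be the Deligne complex of forms
with logarithmic singularities at infinity \cite{Bu}. It computes
$H_{\scD}^{2p-n}(Y,\R(p))$, and it has a natural product $\bullet$
satisfying the Leibniz rule. Omitting $p$ means summing over all $p$.

Let $\scD_\P(Y)$ be the total complex of $\tau\scD(Y\times(\P^1)^*)$,
modulo the forms pulled back by omitting one factor $\P^1$ and their
products with the Fubini--Study form of that factor.
We recall the following from \cite[Prop.1.2, \S3, Thm.5.2, \S6]{BW};
see \cite{Fe} for the formulation with Deligne complexes.
The inclusion $\tau\scD\to\scD_\P$ is a quasi-isomorphism. For projective
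varieties, integration against Wang's forms gives a left inverse $\kappa$,
which commutes with pull-back and with multiplication by Chern forms.
The higher Bott--Chern forms give a map of presheaves of complexes
$\rho:C\to\scD_\P$, which induces Beilinson's regulator.
It gives the Chern character form in degree $0$ and the Bott--Chern class
in degree $1$. As $\rho(x)$ is the Chern character form of the
transgression bundle of $x$, we have
\begin{equation}\label{tensor}
\rho(\OV E\otimes x)=\rho(\OV E)\bullet\rho(x)
\end{equation}
for any hermitian bundle $\OV E$.

For $r\geq1$, the group $\WH K_r(X)_\Q$ is defined as
$H_r(s(\kappa\rho))$ \cite[\S5.1]{T2}.
We put $D=(\scD_\P)_\square$, which is quasi-isomorphic to $\tau\scD$ by
Lem.\ref{cubsimp}, and using $\rho:C_\square\to D$ we set
$$
\WH K^M_r(X)=\WH H_r(C_\square(X)).
$$
By \S\ref{modified}, $\WH K_r(X)_\Q$ is the kernel of $\omega$ on
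$\WH K^M_r(X)$ for $r\geq1$, and $\WH K^M_0(X)$ is the group
$\WH K_0(X)_\Q$ of Gillet and Soul\'e.

\subsection{Higher arithmetic Chow groups}\label{chow}
Let $Z\subset Y$ be closed of pure codimension $p$, possibly empty, and put
$$
\scD_Z(Y,p)=s\bigl(\scD(Y,p)\to\scD(Y-Z,p)\bigr).
$$
By semipurity \cite[\S1]{BF}, this complex has no homology in positive
degrees, and the cycle class embeds the space of codimension $p$ cycles
supported on $Z$ in its $H_0$.
Let $R_Z^p(Y)\subset\tau\scD_Z(Y,p)$ be the subcomplex obtained by keeping,
in degree $0$, only the pairs $(w,g)$ which represent such a cycle.
It is a resolution of this space of cycles. It is contravariant for the
morphisms under which the inverse image of $Z$ has codimension $p$.

Call $Z\subset X\times\square^n$ {\it admissible} if it meets every face,
including $X\times\square^n$, in pure codimension $p$.
Let $B^p(X)$ be the total complex, modulo degenerate elements, of
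$$
n\mapsto\varinjlim_{Z\text{ admissible}}R^p_Z(X\times\square^n).
$$
It maps quasi-isomorphically onto Bloch's cubical complex $Z^p(X,*)$, so
its homology is $CH^p(X,*)$.
With $B=\oplus_pB^p$, the rule $(w,g)\mapsto w$ gives $\rho:B(X)\to D(X)$.
We set
$$
\WH{CH}^M(X,r)=\WH H_r(B(X)).
$$

The group $\WH{CH}^p(X,r)$ of \cite{BF}, in the form used in
\cite[\S6.3]{T2}, is the $r$-th homology of the simple complex of the diagram
$$
Z^p(X,*)\to\mathscr H^p(X,*)\overset{\sim}{\leftarrow}
\scD_{\A,\mathscr Z^p}^{2p-*}(X,p)\to D(X,p)/D_0(X,p).
$$
Its third term is built like $B^p$ from the complexes $\tau\scD_Z$, with
$Z$ defined over $\C$, and its second term from their $H_0$.
The maps from $B^p$ to the first and third terms agree in the second.
They give a quasi-isomorphism from $B^p$ to the simple complex of the first
three terms, since both complexes are quasi-isomorphic to $Z^p(X,*)$.
Consequently $\oplus_p\WH{CH}^p(X,r)$ is the kernel of $\omega$ on
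$\WH{CH}^M(X,r)$ for $r\geq1$, and
$\WH{CH}^M(X,0)=\oplus_p\WH{CH}^p(X)$ by \cite[Thm.4.8]{BF}.
The two exact sequences in Thm.\ref{main} are \eqref{long} for
$C_\square(X)$ and for $B(X)$.

The moving lemma says that, for a morphism of varieties $V\to G$, the
cycles whose supports have admissible inverse images in $V\times\square^*$
form a quasi-isomorphic subcomplex of $Z^p(G,*)$; see \cite[\S3]{BG}.
Let $\Phi$ be a finite set of morphisms from varieties of the form
$X\times\square^r$ to $G$, and take for $V$ the disjoint union of all the
faces of their sources. Allowing only the corresponding supports gives a
quasi-isomorphic subcomplex
$$
B_\Phi(G)\subset B(G).
$$
For $f:X\to G$, the pull-back of \cite{BF} is induced by
$f^*:B_{\{f\}}(G)\to B(X)$.

\begin{thm}[{\cite[\S4, \S7]{GS}}]\label{gs}
There is a ring homomorphism $\ACH_0:\WH K_0^M(G)\to\WH{CH}^M(G,0)$,
natural in $G$, which lifts the Chern character and satisfies
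$\ACH_0\circ a=a$ and $\omega\circ\ACH_0=\omega$.
\end{thm}

\section{A presentation of rational $K$-groups}

\subsection{The Grassmannian $\Gr$}
Fix $X$ and a very ample hermitian line bundle $\caO(1)$ on it. Put
$$
\caU=\underset{m\geq0}{\oplus}\caO(m)\otimes_FF[v],
$$
metrized as the orthogonal sum of the $\caO(m)v^i$, and let $\caU_N$ be the
sum of the terms with $m,i\leq N$.
Let $G_N\to X$ be the Grassmannian of subbundles of $\caU_N$ of all ranks.
It is a projective variety, with a tautological hermitian bundle
$\OV{\caV}_N$.
For $Y$ over $X$, let $\Gr(Y)=\bigcup_N\operatorname{Hom}_X(Y,G_N)$.
Sending a subbundle to itself gives a map of presheaves
$u:\Q[\Gr]\to C$, where $\Q[\Gr]$ is placed in degree $0$.

Define $\alpha,\beta:\caU\to\caU$ by $\alpha(v^i)=v^{2i}$ and
$\beta(v^i)=v^{2i+1}$. Their images are complementary, so we can define
$\mu:\Gr\times\Gr\to\Gr$ by $\mu(V,V')=\alpha V\oplus\beta V'$.
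Let $p_1,p_2$ be the projections. This section is devoted to the following
statement.

\begin{prop}\label{present}
For $r\geq1$, the sequence
$$
H_r(\Q[\Gr\times\Gr]_\square(X))
\xrightarrow{\mu_*-p_{1*}-p_{2*}}
H_r(\Q[\Gr]_\square(X))\overset{u}{\to}K_r(X)_\Q\to0
$$
is exact.
\end{prop}

We may forget metrics in proving it.
For a presheaf $\mathbf F$ of sets or groupoids, let $\Sing\mathbf F$ be the
realization of $n\mapsto\mathbf F(X\times\Delta^n)$.
A natural map $\mathbf F(Y)\to\mathbf F'(Y\times\A^1)$ induces, by the
triangulation of $\Delta^n\times\A^1$, a homotopy between the two maps
$\Sing\mathbf F\to\Sing\mathbf F'$ obtained at $t=0$ and $t=1$.
Let $M_k=\Sing(iS_k\frP)$. Thus $M_0$ is a point and $M_1=\Sing(i\frP)$.

\begin{lem}\label{grass}
The map $\Sing\Gr\to M_1$ is a homotopy equivalence.
\end{lem}

{\it Proof}:
For a bundle $E$ on $Y=X\times\Delta^n$, some twist $E^\vee(m)$ is globally
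generated, so $E$ is isomorphic to a member of $\Gr(Y)$.
Hence $i\frP(Y)$ is equivalent to the groupoid whose objects are the members
of $\Gr(Y)$ and whose morphisms are all isomorphisms of bundles.
The $k$-simplices of its nerve form the set $\Gr_k(Y)$ of isomorphism
classes of tuples $(E;e_0,\ldots,e_k)$, where each $e_i$ embeds $E$ as a
subbundle of some $\caU_N$.
It suffices to show that the degeneracy $\Gr=\Gr_0\to\Gr_k$ induces an
equivalence on $\Sing$ for each $k$.

Keeping only $e_0$ gives a retraction $\Gr_k\to\Gr_0$. Now join consecutive
terms of
$$
(e_i)_i,\qquad(\alpha e_i)_i,\qquad(\beta e_0)_i,\qquad(e_0)_i
$$
by linear homotopies. These consist of fibrewise injective maps.
Indeed, $(1-t)+t\alpha$ and $(1-t)+t\beta$ are injective for every $t$, as
one sees from the term of highest degree in $v$. The map
$(1-t)\alpha e_i+t\beta e_0$ is injective because $\alpha$ and $\beta$ have
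complementary images. So the retraction is a homotopy inverse.
\qed

\begin{lem}\label{segal}
The map $M_k\to M_1^k$ given by the successive quotients is a homotopy
equivalence, with inverse given by direct sums.
\end{lem}

{\it Proof}:
Let $E=(E_{ij})_{0\leq i\leq j\leq k}$ be an object of $S_k\frP(Y)$, and
form the Rees modules
$$
\widetilde E_{ij}=\sum_{i<l\leq j}t^lE_{il}[t]\subset E_{ij}[t].
$$
Locally on $Y$ the object $E$ splits, and then
$\widetilde E_{ij}=\oplus_{i<l\leq j}t^lE_{l-1,l}[t]$.
Hence $\widetilde E$ is an object of $S_k\frP(Y\times\A^1)$, and it is
natural in $Y$ when formed fibre by fibre.
It is naturally isomorphic to $E$ at $t=1$, and to the split object
$(\oplus_{i<l\leq j}E_{l-1,l})$ at $t=0$.
\qed

\subsection{Group completion}
We use two classical theorems.
Let $M_\bullet$ be a simplicial space (given by a bisimplicial set) such
that $M_0$ is a point, the maps $M_k\to M_1^k$ are equivalences, and the
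resulting product on $M_1$ is homotopy commutative. Put $W=|M_\bullet|$.
The group completion theorem says that the canonical map $M_1\to\Omega W$
induces an isomorphism of rings
$$
H_*(M_1)[\pi_0(M_1)^{-1}]\simeq H_*(\Omega W).
$$
See \cite[Prop.1]{MS} for monoids, and \cite{Be} for the replacement of
$M_\bullet$ by the nerve of a monoid.
By the theorem of Milnor and Moore \cite[Appendix]{MM}, this graded
commutative ring is the tensor product of $\Q[\pi_0\Omega W]$ with the free
graded commutative algebra on $\pi_{>0}(\Omega W)_\Q$, embedded by the
Hurewicz map.

\vskip 1pc
{\it Proof of Prop.\ref{present}}:
The sequence comes from maps of presheaves of complexes, so by
Lem.\ref{cubsimp} we may replace $\square$ by $\Delta$.
By Lem.\ref{grass} and Lem.\ref{segal}, the two theorems apply to our
$M_\bullet$, and $H_*(\Sing\Gr)=H_*(M_1)$ with the product induced by $\mu$.

Let $I\subset H_*(M_1)$ and $J\subset H_*(\Omega W)$ be the augmentation
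ideals. By the K\"unneth formula, the cokernel of $\mu_*-p_{1*}-p_{2*}$ in
degree $r\geq1$ is $(I/I^2)_r$.
The elements of $\pi_0(M_1)$ are congruent to $1$ modulo $I$, so inverting
them does not change $I/I^2$. Therefore
$$
(I/I^2)_r\overset{\sim}{\to}(J/J^2)_r\overset{\sim}{\leftarrow}
\pi_r(\Omega W)_\Q=\pi_{r+1}(W)_\Q.
$$

It remains to identify $u$.
The space $W$ is equivalent to $|s_\bullet\frP(X\times\Delta^\bullet)|$.
So we have maps
$$
H_r(M_1)\to H_r(\Omega W)\overset{\sigma}{\to}H_{r+1}(W)
\xrightarrow{\Cub}H_r(C_\Delta(X)),
$$
where $\sigma$ is the homology suspension.
The first two maps send a cycle of $\Sing\Gr$, up to sign, to the same chain
regarded in $\Q[s_1\frP(X\times\Delta^r)]$. Hence the composite is $\pm u$.
The map $\sigma$ takes composition of loops to addition, so it kills $J^2$,
and it commutes with the Hurewicz maps.
Thus $u$ factors through $(I/I^2)_r\simeq\pi_{r+1}(W)_\Q$, and there it is,
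up to sign, the Hurewicz map followed by $\Cub$.
This is an isomorphism by Thm.\ref{mccarthy}, since
$|s_\bullet\frP(X)|\to W$ and $C(X)\to C_\Delta(X)$ are equivalences by the
$\A^1$-invariance of $K$-theory.
\qed

\section{Definition of higher arithmetic Chern character}

\subsection{Pull-back along a cubical cycle}
Let $L(X,G)=\Q[\operatorname{Hom}_F(-,G)]_\square(X)$.
An element of $L_r(X,G)$ is a linear combination of morphisms
$\varphi:X\times\square^r\to G$, modulo degenerate ones.
We call it a {\it cubical cycle} if its boundary is zero.
Pulling back along
$$
X\times\square^n\times\square^r\to G\times\square^n,\qquad
(x,s,t)\mapsto(\varphi(x,t),s),
$$
and extending linearly, we attach to $\gamma\in L_r(X,G)$ maps of degree $r$
$$
\gamma^*:C_\square(G)\to C_\square(X),\qquad
\gamma^*:B_\Phi(G)\to B(X),\qquad
\gamma^*:D(G)\to D(X).
$$
Here $\Phi$ is any finite set containing the morphisms involved.
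These maps commute with $\rho$. Separating the faces of $\square^n$ from
those of $\square^r$ gives
\begin{equation}\label{leibniz}
\partial(\gamma^*x)=\gamma^*\partial x+(-1)^{\deg x}(\partial\gamma)^*x.
\end{equation}
Hence a cubical cycle induces maps
$$
\gamma^*:\WH K^M_0(G)\to\WH K^M_r(X),\qquad
\gamma^*:\WH{CH}^M(G,0)\to\WH{CH}^M(X,r).
$$
They do not change when $\Phi$ is enlarged. They are linear in $\gamma$ and
commute with $a$ and $\omega$.

\begin{lem}\label{slant}
The following hold in both theories.
\begin{enumerate}
\item For a cubical cycle $\gamma$ and morphisms $f:X'\to X$ and
$g:G\to G'$, we have $(\gamma f)^*=f^*\gamma^*$ and $(g\gamma)^*=\gamma^*g^*$.
\item For $\theta\in L_{r+1}(X,G)$, we have
$(\partial\theta)^*x=a(\theta^*\omega(x))$.
\end{enumerate}
\end{lem}

{\it Proof}:
The identities in (1) hold on complexes once $\Phi$ contains all the
morphisms and composites that occur.
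For (2), write $x=[z,\eta]$ with $\deg z=0$ and $\deg\eta=1$.
By \eqref{leibniz}, $(\partial\theta)^*z=\partial\theta^*z$ and
$(\partial\theta)^*\eta=\theta^*\partial\eta-\partial\theta^*\eta$.
Hence $(\partial\theta)^*x=a(\theta^*\rho z+\theta^*\partial\eta)$.
\qed

\subsection{The main theorem}

\begin{thm}\label{exist}
For $r\geq1$ there is a unique linear map
$\ACH_r:\WH K^M_r(X)\to\WH{CH}^M(X,r)$ such that
$$
\ACH_r(a(\eta))=a(\eta),\qquad \ACH_r(\gamma^*\xi)=\gamma^*\ACH_0(\xi)
$$
for all $\eta\in D_{r+1}(X)$, all projective varieties $G$, all cubical
cycles $\gamma\in L_r(X,G)$ and all $\xi\in\WH K^M_0(G)$.
The elements $a(\eta)$ and $\gamma^*\xi$ span $\WH K^M_r(X)$, and
$\omega\circ\ACH_r=\omega$.
\end{thm}

{\it Proof}:
In $\WH K^M_r(X)\oplus\WH{CH}^M(X,r)$, let $\Gamma_0$ be the subspace of the
pairs $(a(\eta),a(\eta))$, and let $\Gamma$ be spanned by $\Gamma_0$ and the
pairs $(\gamma^*\xi,\gamma^*\ACH_0\xi)$.
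We must show that $\Gamma$ is the graph of a map.

Write $\langle\gamma,\xi\rangle$ for the class of
$(\gamma^*\xi,\gamma^*\ACH_0\xi)$ in $\Gamma/\Gamma_0$.
Since $\ACH_0\circ a=a$, it depends only on the image of $\xi$ in
$K_0(G)_\Q$. Since $\omega\circ\ACH_0=\omega$, Lem.\ref{slant}(2) shows that
it depends only on the homology class of $\gamma$.
Since $\ACH_0$ is natural, Lem.\ref{slant}(1) gives
\begin{equation}\label{adjoint}
\langle g\gamma,\xi\rangle=\langle\gamma,g^*\xi\rangle.
\end{equation}
Thus $\gamma\mapsto\langle\gamma,\caV_N\rangle$, for large $N$, defines a map
$H_r(\Q[\Gr]_\square(X))\to\Gamma/\Gamma_0$.
On $G_N\times_XG_N$ we have
$\mu^*\caV_{2N+1}\simeq p_1^*\caV_N\oplus p_2^*\caV_N$.
So by \eqref{adjoint} and Prop.\ref{present}, this map factors through
$$
\nu:K_r(X)_\Q\to\Gamma/\Gamma_0.
$$

We claim that $\nu$ is surjective.
The group $K_0(G)$ is generated by subbundles of trivial bundles.
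Indeed, they generate a subring which contains $\ell=[\caO_G(-1)]$, and which
contains $[E]\ell^m$ for any bundle $E$ and large $m$. It contains $\ell^{-1}$
because $1-\ell$ is nilpotent.
Now a subbundle $E$ of a trivial bundle on $G$ defines an $X$-morphism
$g:X\times G\to G_N$ with $g^*\caV_N\simeq\operatorname{pr}_G^*E$.
Let $\gamma'\in L_r(X,X\times G)$ be the cycle obtained from $\gamma$ by
replacing each $\varphi$ with $(\operatorname{pr}_X,\varphi)$.
Then \eqref{adjoint} gives
$\langle\gamma,E\rangle=\langle g\gamma',\caV_N\rangle$, which proves the claim.

The first projection followed by $\zeta$ gives a map
$\Gamma/\Gamma_0\to K_r(X)_\Q$ which is left inverse to $\nu$, and hence
bijective. By \eqref{short}, the projection $\Gamma\to\WH K^M_r(X)$ is
therefore surjective, and its kernel lies in $\Gamma_0$.

Finally, suppose that $a(\eta)=0$ in $\WH K^M_r(X)$.
By \eqref{short} and Prop.\ref{present} in degree $r+1$, there is a cubical
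cycle $\gamma\in L_{r+1}(X,G_N)$ such that, modulo boundaries,
$$
\eta=\rho(\gamma^*\OV{\caV}_N)=\omega(\gamma^*\ACH_0(\OV{\caV}_N)).
$$
Since $a\omega=0$, we get $a(\eta)=0$ in $\WH{CH}^M(X,r)$ as well.
Hence $\Gamma$ is a graph.
The identity $\omega\circ\ACH_r=\omega$ holds on the spanning elements.
\qed

\vskip 1pc
Since $\ACH_r$ commutes with $\omega$ and $a$, it induces maps on the kernels
of $\omega$ and on the cokernels of $a$:
$$
\ACH_r:\WH K_r(X)_\Q\to\underset{p}{\oplus}\,\WH{CH}^p(X,r),\qquad
\CH_r:K_r(X)_\Q\to\underset{p}{\oplus}\,CH^p(X,r).
$$

\begin{cor}\label{ladder}
These maps, with $\ACH_0$, $\CH_0$ and the identity of $D(X)$, form a map from
the sequence \eqref{long} for $C_\square(X)$ to that for $B(X)$.
\end{cor}

{\it Proof}:
The squares containing $a$ or $\zeta$ commute by construction.
The squares containing $\rho$ commute because $\zeta$ is surjective on
$\WH K_r^M(X)$ and $\rho\zeta(x)$ is the class of $\omega(x)$.
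\qed

\subsection{Hermitian bundles on an iterated double}
This subsection compares $\ACH_r$ with the map of \cite{T2}, and is not used
later. The iterated double $T$ is the union of copies
$i_I:X\times\square^r\to T$ indexed by $I\subset\{1,\ldots,r\}$, the copies
$I$ and $I\cup\{j\}$ being glued along $z_j=0,\infty$.
A hermitian bundle on $T$ is a bundle with inner products on its fibres, whose
pull-backs by all the $i_I$ are hermitian bundles.
For an exact cube $\OV{\caF}$ of such bundles, put
$$
\{\OV{\caF}\}=\sum_I(-1)^{|I|}i_I^*\OV{\caF}\in C_\square(X).
$$
On each proper face the terms cancel in pairs, so $\delta\{\OV{\caF}\}=0$.

Let $\OV{\caF}$ be a hermitian bundle on $T$. As $T$ is quasi-projective, there
are a morphism $\varphi$ from $T$ to a product $G$ of Grassmannians, a
hermitian bundle $\OV{\caG}$ on $G$, and an isomorphism
$\caF\simeq\varphi^*\caG$. For any such data, with $G$ any projective variety,
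let $\gamma$ be the cubical cycle $\sum_I(-1)^{|I|}\varphi i_I$, and let
$\OV{\caE}$ be the exact $1$-cube $\OV{\caF}\to\varphi^*\OV{\caG}\to0$.

\begin{cor}\label{double}
For $\eta\in D_{r+1}(X)$,
$$
\ACH_r[\{\OV{\caF}\},\eta]=
\gamma^*\ACH_0(\OV{\caG})+a(\eta+\rho\{\OV{\caE}\}).
$$
\end{cor}

{\it Proof}:
We have $\partial\{\OV{\caE}\}=\{\OV{\caF}\}-\gamma^*\OV{\caG}$.
Hence $[\{\OV{\caF}\},\eta]=\gamma^*\OV{\caG}+a(\eta+\rho\{\OV{\caE}\})$, and
Thm.\ref{exist} applies.
\qed

\vskip 1pc
The right hand side is the definition of $\ACH_{T,0}(\OV{\caF},\eta)$ in
\cite[\S6.5, \S7]{T2}. The sign $(-1)^r$ there comes from placing $\square^r$
before $\P^1$ in the total complex.
For the left hand side, note that the correction cubes
$(f_1,\ldots,f_k)^*\caF$, $k\geq2$, of \cite[\S2.4]{T2} are degenerate when
pull-back is strictly functorial.
Takeda's relative complex is then the total complex of $C$ over the faces of
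$X\times\square^r$, and his element $i_\emptyset^*t(\OV{\caF})$ is
$\{\OV{\caF}\}$. Signed summation over the faces maps that complex to
$C_\square(X)$, compatibly with $\rho$ and with the inclusions of $C(X)$.
So his map $\WH i_\emptyset^*$, regarded as a map to $\WH K_r(X)_\Q$, is
$(\OV{\caF},\eta)\mapsto[\{\OV{\caF}\},\eta]$.
Thus Cor.\ref{double} is the commutativity of the diagram by which
\cite[Thm.7.3]{T2} defines the higher arithmetic Chern character.

\section{Compatibility with pull-back maps}

\begin{thm}\label{pull}
For a morphism $f:X'\to X$, we have $\ACH_r\circ f^*=f^*\circ\ACH_r$ on
$\WH K^M_r(X)$, and hence on $\WH K_r(X)_\Q$.
\end{thm}

{\it Proof}:
Both sides send $a(\eta)$ to $a(f^*\eta)$.
By Lem.\ref{slant}(1), both send $\gamma^*\xi$ to $(\gamma f)^*\ACH_0(\xi)$.
These elements span $\WH K^M_r(X)$.
\qed

\section{Compatibility with product}

\subsection{Exterior products}
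Let $\OV E$ be a hermitian bundle on $X'$.
By \eqref{tensor}, the exterior tensor product with $\OV E$ induces
$$
\WH K^M_r(X)\to\WH K^M_r(X'\times X),\qquad
\OV E\times[z,\eta]=[\OV E\boxtimes z,\rho(\OV E)\bullet\eta].
$$
Since tensor products commute strictly with pull-back,
\begin{equation}\label{kprod}
\OV E\times\gamma^*\xi=(1\times\gamma)^*(\OV E\times\xi).
\end{equation}
The $\WH K_0(X)$-module structure on $\WH K_r(X)_\Q$, $r\geq1$, is defined as
follows \cite[\S10.1]{T2}: $\OV E\cdot x$ is the pull-back of $\OV E\times x$
by the diagonal, and the classes $a(\eta)$ act by zero.

We next describe the product of \cite[\S5]{BF}.
Represent a class of $\WH{CH}^p(X')$ by an element $y=(w,g)$ of degree $0$ in
$R^p_{Z'}(X')$. For $Z\subset Y$ of pure codimension $q$, let $\scD_{Z',Z}$ be
the total complex of the Deligne complexes of weight $p+q$ of
$$
X'\times Y,\quad (X'-Z')\times Y,\quad X'\times(Y-Z),\quad (X'-Z')\times(Y-Z),
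$$
with
$$
d(x_0,x_1,x_2,x_3)=(dx_0,\ x_0-dx_1,\ x_0-dx_2,\ x_2-x_1+dx_3).
$$
By Mayer--Vietoris, $(x_0,x_1)\mapsto(x_0,x_1,x_1,0)$ is a quasi-isomorphism
from $\scD_{Z'\times Z}(X'\times Y,p+q)$ to $\scD_{Z',Z}$.
So we can define $R_{Z',Z}\subset\tau\scD_{Z',Z}$ as in \S\ref{chow}.
Since cycle classes are multiplicative, the chain map
$$
y\diamond(w',g')=(w\bullet w',\ g\bullet w',\ w\bullet g',\ -g\bullet g')
$$
takes $R^q_Z(Y)$ to $R_{Z',Z}$.
Let $B'(X)$ and $B''(X)$ be built like $B^q(X)$, from the complexes $R_{Z',Z}$
and $R^{p+q}_{Z'\times Z}$ with $Z\subset X\times\square^n$ admissible.
We obtain
\begin{equation}\label{zigzag}
B^q(X)\xrightarrow{y\diamond}B'(X)\overset{\sim}{\leftarrow}B''(X)
\to B^{p+q}(X'\times X).
\end{equation}
The first arrow lies over $w\bullet:D(X,q)\to D(X'\times X,p+q)$, and the
others lie over the identity. Applying $\WH H_r$ gives a map
$x\mapsto y\times x$ from $\WH{CH}^M(X,r)$ to $\WH{CH}^M(X'\times X,r)$.
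On $\KER\omega$ this is the exterior product of Burgos and Feliu, whose
pull-back by the diagonal is the intersection product.
For $r=0$ it is the exterior product of arithmetic cycles, since $\diamond$ is
the formula for the star product of Green forms \cite[\S5]{Bu}.

\begin{lem}\label{cprod}
\begin{enumerate}
\item $y\times\gamma^*x=(1\times\gamma)^*(y\times x)$ for a cubical cycle
$\gamma\in L_r(X,G)$ and $x\in\WH{CH}^M(G,0)$.
\item If $Z'$ is empty and $y=(d\eta,\eta)$, which represents $a(\eta)$, then
$y\times x=a(\eta\bullet\omega(x))$ for $x\in\WH{CH}^M(X,r)$.
\end{enumerate}
\end{lem}

{\it Proof}:
(1) The arrows of \eqref{zigzag} come from maps which are natural in the pair
$(Y,Z)$. Form \eqref{zigzag} for $G$ with the supports allowed in $B_\Phi(G)$,
ending in $B_{1\times\Phi}(X'\times G)$. Its middle arrow is still a
quasi-isomorphism, and $\gamma^*$ and $(1\times\gamma)^*$ map it to
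\eqref{zigzag} for $X$.

(2) Put $h(w',g')=(\eta\bullet w',\,0,\,-\eta\bullet g',\,0)$.
The Leibniz rule gives $dh+hd=y\diamond$. As $h$ commutes with $\delta$, also
$\partial h+h\partial=y\diamond$.
So for $x=[z,\theta]$ we have, in $\WH H_r(B'(X))$,
$$
[y\diamond z,\,d\eta\bullet\theta]=[\partial hz,\,d\eta\bullet\theta]
=a(\eta\bullet\rho z+d\eta\bullet\theta).
$$
This equals $a(\eta\bullet\omega(x))$, because
$d\eta\bullet\theta-\eta\bullet\partial\theta=\partial(\eta\bullet\theta)$.
\qed

\subsection{The product formula}

\begin{thm}\label{product}
For $r\geq1$, $e\in\WH K_0(X)$ and $x\in\WH K_r(X)_\Q$, we have
$$
\ACH_r(e\cdot x)=\ACH_0(e)\cdot\ACH_r(x).
$$
\end{thm}

{\it Proof}:
If $e=a(\eta)$, the left hand side is zero by definition.
The right hand side is zero by Lem.\ref{cprod}(2), since $\omega(\ACH_rx)=0$.

Let $e$ be the class of a hermitian bundle $\OV E$, and let $y$ be a sum over
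$p$ of representatives of the components of $\ACH_0(\OV E)$. We claim that
$$
\ACH_r(\OV E\times x)=y\times\ACH_r(x)
$$
for every $x\in\WH K^M_r(X)$.
For $x=a(\eta)$, both sides are $a(\rho(\OV E)\bullet\eta)$.
For $x=\gamma^*\xi$, we use \eqref{kprod}, the multiplicativity of $\ACH_0$ and
Lem.\ref{cprod}(1):
$$
\ACH_r(\OV E\times\gamma^*\xi)=(1\times\gamma)^*\ACH_0(\OV E\times\xi)
=(1\times\gamma)^*(y\times\ACH_0\xi)=y\times\ACH_r(\gamma^*\xi).
$$
These elements span, so the claim holds.
Pulling back by the diagonal and using Thm.\ref{pull} gives the result.
\qed

\vskip 1pc
Thm.\ref{main} is the conjunction of Cor.\ref{ladder}, Cor.\ref{double},
Thm.\ref{pull} and Thm.\ref{product}.

\end{document}
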